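\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
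\newcommand{\fq}{{\mathfrak q}}
\newcommand{\tn}{{\widetilde\nu}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Sha}{{\rm Sha}}
\newcommand{\KH}{{\rm KH}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\coker}{{\rm Coker}}
\newcommand{\Cores}{{\rm Cores}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\dlog}{{\rm dlog}}
\newcommand{\nis}{{\rm nis}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\et}{{\text{\rm\'et}}}

\begin{document}
\title{Duality for zero-cycles with modulus on varieties over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We prove a duality theorem for the $p$-primary class group of 0-cycles with
modulus on varieties of any dimension over a local field of characteristic $p$,
assuming that they have a normal crossing model. The dual group enlarges the
Brauer group by a part of the third cohomology of $\G_m$ on the model, and this
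part can be infinite. As applications, we prove the $p$-part of the cycle class
theorem of Saito-Sato in equal characteristic, and show that the Brauer-Manin
pairing modulo $p^n$ of a projective variety with such a model has finite kernel
on 0-cycles. The last result holds for every smooth projective surface.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Lichtenbaum \cite{Li} and Saito \cite{Sa} identified the Brauer group of a smooth
projective curve over a local field with the continuous characters of finite
order of its Chow group of 0-cycles. Krishna, Rathore and Sadhukhan \cite{KRS}
extended this to open curves in characteristic $p$, where wild ramification
forces one to use 0-cycles with modulus. They also constructed the Brauer-Manin
pairing with modulus in every dimension. One is led to ask what the characters of
0-cycles are when the dimension exceeds one.

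For projective varieties with suitable regular models, the kernel of the pairing
on the Brauer side is known. It was found by Colliot-Th\'el\`ene and Saito
\cite{CTS} and Saito-Sato \cite{SS2} in characteristic zero, and recently by
Krishna-Majumder \cite{KM} in characteristic $p$. The kernel on the side of
0-cycles can be nonzero, by Parimala-Suresh \cite{PS}. Away from $p$, it is
controlled by the finiteness theorem of Saito-Sato \cite{SS1} (see \cite{KR} for
open surfaces). At $p$, the groups $\CH_0(X)/p$ and $\Br(X)[p]$ are usually
infinite in characteristic $p$, and we know of no earlier bound for this kernel,
even for surfaces. In this paper we determine the $p$-primary characters, with or
without modulus, and deduce such a bound.

\subsection{Duality for the class group}\label{sec:Main}
Let $R=\F_q[[t]]$ and $k=\F_q((t))$, of characteristic $p$. Let $\sX$ be a
connected regular scheme of dimension $d+1\ge2$, projective and flat over $R$,
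with generic fiber $X$ and reduced closed fiber $Y$. Let $E\subset\sX$ be a simple
normal crossing divisor containing $Y$. We put $D=E\cap X$ and $U=\sX\setminus E$.
The class group of $U$ modulo $p^n$, in the sense of Kato-Saito \cite{KS}, is
\[
C_n(U)={\varprojlim}_m\ H^d_\nis(X,\sK^M_{d,(X,mD)})/p^n .
\]
It equals $\CH_0(X)/p^n$ if $D=\emptyset$. It equals
$\varprojlim_m\CH_0(X|mD)/p^n$ if $X$ is smooth and $d\le2$, by \cite{BKS}.
We give it the topology in which the $m$-th basic neighborhood of zero consists of
the classes whose $m$-th component extends to $\sX$ with modulus $mE$ (see
\S~\ref{sec:Top}). This is the analogue of the adic topology of \cite{KRS}.

The dual group will be
\[
B(U)=\Ker\Big(H^3_{E,\et}(\sX,\G_m)\to\prod_\Gamma H^3_\et(\Gamma,\G_m)\Big),
\]
where $\Gamma$ runs through the normalizations of the integral curves in $Y$. The
boundary map sends $\Br(U)$ to $B(U)$. An element $\beta\in B(U)$ has a value
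$\beta(x)$ at each closed point $x\in U$, namely its pull-back to
$H^3_{\fm}(\sO_{k(x)},\G_m)\cong\Br(k(x))\cong\Q/\Z$. For Brauer classes, this is
the Brauer-Manin pairing. Finally, let $\Delta$ be the disjoint union of the dual
complexes of the divisors $H\cap Y\subset H$, where $H$ runs through the
components of $E$ which are flat over $R$.

\begin{thm}\label{thm:Main-0}
Let $n\ge1$.
\begin{enumerate}
\item The topological group $C_n(U)$ is Hausdorff and complete. Its continuous
characters separate its points.
\item There is a pairing $B(U)[p^n]\times C_n(U)\to\Q/\Z$ which sends
$(\beta,[x])$ to $\beta(x)$ and gives an exact sequence
\[
0\to H^1(\Delta,\Z/p^n)\to B(U)[p^n]\to C_n(U)^\star\to H^2(\Delta,\Z/p^n),
\]
where $C_n(U)^\star$ is the group of continuous characters.
\end{enumerate}
\end{thm}

The two outer groups are finite. They vanish if $D=\emptyset$ or if each $H\cap Y$
is regular, and then $B(U)[p^n]\cong C_n(U)^\star$. If $d\le2$, the last group
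always vanishes. For $d=1$, the theorem corresponds to the $p$-part of the duality
for $\Br(U)$ in \cite[Thm.~1.1]{KRS}.

\subsection{Brauer-Manin pairing for affine varieties}
Let $H^3(\sX,\G_m)_0$ be the group of classes in $H^3_\et(\sX,\G_m)$ which vanish
on every $\Gamma$. It measures the characters which the Brauer group misses.

\begin{thm}\label{thm:Main-1}
If $U$ is affine, there is an exact sequence
\[
0\to\Br(\sX)\{p\}\to\Br(U)\{p\}\to B(U)\{p\}\to H^3(\sX,\G_m)_0\{p\}\to0 .
\]
For every $k$, there is an example with $\sX$ an abelian surface over $R$, $U$
affine and $\Delta$ a point, in which $H^3(\sX,\G_m)_0[p]$ is uncountable.
\end{thm}

Thus the duality of \cite{KRS}, stated with the Brauer group, fails in dimension
two by an infinite group, even in the case of good reduction.

\subsection{Brauer-Manin pairing for projective varieties}
Without modulus, the failure is finite.

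\begin{thm}\label{thm:Main-2}
Assume that $E=Y$ and let $n\ge1$.
\begin{enumerate}
\item The cycle class map $\CH_1(\sX)/p^n\to H^d_\et(\sX,W_n\Omega^d_{\sX,\log})$
is an isomorphism.
\item The group $\CH_0(X)/p^n$ is profinite, with Pontryagin dual $B(X)[p^n]$.
\item The kernel of $\CH_0(X)/p^n\to{\rm Hom}(\Br(X)[p^n],\Q/\Z)$ is finite. It is
dual to the group of classes in $H^2_\et(\sX,W_n\Omega^1_{\sX,\log})$ which vanish
on $X$ and on every $\Gamma$.
\end{enumerate}
\end{thm}

Part (1) is the $p$-part of the main theorem of \cite{SS1} in equal
characteristic. In mixed characteristic, the surjectivity of the analogous map was
shown in \cite{SS2}.

\begin{cor}\label{cor:Main-3}
For every smooth projective surface $X$ over $k$, the group $\CH_0(X)/p^n$ is
profinite, and its pairing with $\Br(X)[p^n]$ has finite kernel on 0-cycles.
\end{cor}

\begin{remk}
In dimension $d\ge3$, the existence of $(\sX,E)$ is a hypothesis, as it is in
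\cite{SS1} and \cite{KM}. If moreover $D\ne\emptyset$, our results concern the
Kato-Saito class group. We do not compare it with $\CH_0(X|D)$.
\end{remk}

\subsection{A brief outline of proofs}
The Nisnevich and \'etale cohomology of $W_n\Omega^r_{\log}$ differ by the
cohomology of a sheaf $\tn(r)$, which we recall in \S~\ref{sec:Prelim}. The main
step is a proper base change theorem for this sheaf when $r$ is at least the
relative dimension. We prove it in \S~\ref{sec:PBC}, from a Hasse principle proven
in \S~\ref{sec:Hasse}. For curves, Hasse principles of this kind are due to
Harbater-Hartmann-Krashen \cite{HHK}, and our use of all valuations follows
Mehmeti \cite{Me}. In higher dimension, we use one entry of a symbol to fiber the
variety over a line, and write that entry as a product of norms. Restricting
1-cycles to the closed fiber is the method of \cite{SS1}, \cite{KEW} and \cite{Lu}.

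In \S~\ref{sec:Top}, base change gives Theorem~\ref{thm:Main-0}(1). In
\S~\ref{sec:Duality}, we compute the characters by a variant of the duality
theorems with modulus of \cite{JSZ}, \cite{Zh}, \cite{GK} and \cite{KM2}. The use
of cohomology with support in the closed fiber goes back to \cite{CTS} and
\cite{SS2}. The applications are proven in \S~\ref{sec:BM}.

\subsection{Notations}
All schemes are over $\F_p$. We fix $n\ge1$ and put $\Lambda=\Z/p^n\subset\Q/\Z$.
For an abelian group $A$, we write $A^\vee={\rm Hom}(A,\Q/\Z)$, and $A[N]$, $A\{p\}$
for its $N$-torsion and its $p$-primary torsion. We let $\epsilon$ be the morphism
from the \'etale to the Nisnevich site. The dimension of a point is that of its
closure. For a valuation $w$ of a field $K$, we let $\sO_w$ be its ring and $K_w$
the henselization of $K$.

\section{Recollection of Hodge-Witt sheaves}\label{sec:Prelim}
In this section, we state the known results on Hodge-Witt sheaves that we use.

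\subsection{The Artin-Schreier obstruction}
For a scheme $Z$, consider the complex
\[
\sW_Z(r)=\Big[W_n\Omega^r_Z\xrightarrow{1-\overline F}
W_n\Omega^r_Z/dV^{n-1}\Omega^{r-1}_Z\Big]
\]
in degrees $0$ and $1$. Let $\nu(r)=\nu_n(r)$ and $\tn(r)$ be its kernel and
cokernel in the Nisnevich topology. For a field $K$, we have
$\tn(r)(K)=H^1_\et(K,\nu(r))$. In particular, $\tn(0)(K)=H^1(K,\Lambda)$ and
$\tn(1)(K)=\Br(K)[p^n]$. For $Z$ of finite type over $\F_q$, let $\KH_a(Z)$ be the
homology of Kato's complex, whose term of degree $a$ is
$\bigoplus_{\dim z=a}\tn(a)(k(z))$.

\begin{thm}\label{thm:Known}
\begin{enumerate}
\item {\rm(\cite[\S~4]{Mo})} The sheaf $\nu(r)$ is $W_n\Omega^r_{\log}$, and is
generated by $\dlog$ forms in the Nisnevich topology. It is resolved by $\sW_Z(r)$
in the \'etale topology. Hence there is an exact triangle
\begin{equation}\label{eqn:Tri}
\nu(r)\to R\epsilon_*\nu(r)\to\tn(r)[-1].
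\end{equation}
\item {\rm(Rigidity, \cite[\S~4]{CMM}, \cite[\S~4]{EM})} For a henselian local
ring $A$ with residue field $\kappa$, one has $\tn(r)(A)\cong\tn(r)(\kappa)$.
\item {\rm(\cite[\S~2]{BK})} For a field $K$, one has $K^M_r(K)/p^n\cong\nu(r)(K)$.
\item {\rm(\cite[\S~6]{EM})} If $Z$ is regular and Noetherian, then
$R\Gamma_\nis(Z,\tn(r))\cong R\Gamma_\cdh(Z,\tn(r))$.
\item {\rm(\cite[\S\S~3--5]{Sh})} Let $Z$ be regular, connected, projective over $R$
and of dimension $e$. Then $\nu(r)$ is resolved by its Gersten complex, and
$\tn(e)$ by Kato's complex. In particular,
$H^{e-a}_{W,\nis}(Z,\tn(e))=\KH_a(W)$ for every closed subset $W$ of the closed
fiber.
\item {\rm(\cite{Su})} If $Z$ is smooth, projective and connected over $\F_q$, then
$\KH_0(Z)=\Lambda$ and $\KH_1(Z)=\KH_2(Z)=0$.
\end{enumerate}
\end{thm}

In \cite{EM}, one compares the Nisnevich and \'etale cohomology of $\nu(r)$ with
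their cdh-local versions, and (4) is the cone of the two comparisons. Part (6)
follows by (3) from Suwa's vanishing theorem in degrees $1,2,3$ with coefficients
$\Q_p/\Z_p$.

\subsection{The relative sheaves}\label{sec:Rel}
Let $(\sX,E)$ be as in \S~\ref{sec:Main}, let $j\colon U\to\sX$ be the inclusion,
and let $\pi$ denote a local equation of $E$. We put
\[
\sQ_m=\sQ_{n,m}=\nu_n(d)_{mE},\qquad \nu_{(m)}=\Ker(\nu(d)_\sX\to\sQ_m).
\]
By Theorem~\ref{thm:Known}(1) and (2), the map $\nu(d)_\sX\to\sQ_m$ is surjective,
and there are exact triangles
\begin{equation}\label{eqn:Tri-rel}
\nu_{(m)}\to R\epsilon_*\nu_{(m)}\to j_!\tn(d)_U[-1],\qquad
\sQ_m\to R\epsilon_*\sQ_m\to\tn(d)_E[-1].
\end{equation}
The \'etale sheaf $\nu_{(m)}$ is resolved by the kernel $[\sA_m\to\sB_m]$ of
$\sW_\sX(d)\to\sW_{mE}(d)$. Here $\sA_m$ is the part of degree $d$ of the
differential graded ideal generated by $W_n(\pi^m\sO_\sX)$, and $\sB_m$ is its image
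under the quotient map. Hence
\begin{equation}\label{eqn:Cofinal}
[\pi]^mW_n\Omega^d_\sX\subset\sA_m\subset[\pi]^{c(m)}W_n\Omega^d_\sX,
\qquad\text{where } c(m)\to\infty .
\end{equation}
By \cite[\S~4]{Mo}, there is an exact sequence of pro-sheaves
\begin{equation}\label{eqn:Pro}
0\to\{\sQ_{1,m}\}_m\to\{\sQ_{n,m}\}_m\to\{\sQ_{n-1,m}\}_m\to0 .
\end{equation}
By the pro Bloch-Gabber-Kato theorem (\cite{LM}, \cite[\S\S~2, 5]{GK}), the map
$\dlog$ gives an isomorphism
\begin{equation}\label{eqn:Class}
C_n(U)\cong{\varprojlim}_m\ H^d_\nis(X,\nu_{(m)}).
\end{equation}
From now on, we use only this description of $C_n(U)$.

\section{A Hasse principle over henselian valued fields}\label{sec:Hasse}
In this section, $V$ is a henselian valuation ring with quotient field $F$, and
$t\ne0$ is an element such that $\sqrt{tV}$ is the maximal ideal. Then $V[1/t]$ is
a henselian valuation ring. If $\fq$ is its maximal ideal, $V/\fq$ is a henselian
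valuation ring of rank one. We let $\delta(V)$ be the rational rank of the value
group of $V[1/t]$. Thus $\delta(V)=0$ if and only if $V$ has rank one.

A \emph{place} of an extension $K/F$ is a valuation of $K$ whose ring dominates
$V$. We put
\[
\Sha^r(K)=\Ker\Big(\tn(r)(K)\to\prod_{w\ {\rm place}}\tn(r)(K_w)\Big).
\]
Localizing $\sO_w$ at $\sqrt{t\sO_w}$ makes $K_w$ smaller. So it is enough to use
the places whose maximal ideal is $\sqrt{t\sO_w}$.

\subsection{The case of curves}
Let $F_1/F$ be finitely generated of transcendence degree one. Let $S$ run through
the cofiltered system of integral projective $V$-schemes with function field $F_1$.
We write $\eta\colon\Spec(F_1)\to S$ for the generic point and $i\colon S_0\to S$
for the closed fiber. A Nisnevich sheaf $M$ on $\Spec(F_1)$ is a functor on the
finite separable extensions $L/F_1$, and $\eta_*$ is exact. For such a sheaf, or a
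complex of them, we put
\[
\bH(M)={\varinjlim}_S\ R\Gamma_\nis(S_0,i^*\eta_*M),\qquad
T(M)={\rm fiber}\big(M(F_1)\to\bH(M)\big).
\]
The limit of the $S_0$ is the set of places of $F_1$, and the limit of the henselian
local rings of the $S$ at $w$ is $\sO^h_w$. By the usual limit argument, the
vanishing of a section and the exactness of a sequence in the limit can be checked
on the stalks. These are the values of $M$ on the finite unramified extensions of
the fields $F_{1,w}$. The functor $T$ commutes with filtered colimits. Since
$\dim(S_0)=1$, a sheaf $M$ has $T^i(M)=0$ unless $0\le i\le2$, and $T^2$ is right
exact.

For an extension $K/F_1$, we define the sheaves
\[
M^r_K(L)=\nu(r)(K\otimes_{F_1}L),\qquad
\widetilde M^r_K(L)=\tn(r)(K\otimes_{F_1}L).
\]

\begin{lem}\label{lem:Curve}
We have $T^i(M^r_K)=0$ for $i\ne2$ and $T^i(\widetilde M^r_K)=0$ for $i\ne0$.
Moreover,
\[
T^2(M^r_K)\cong T^0(\widetilde M^r_K)=
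\Ker\Big(\tn(r)(K)\to\prod_w\tn(r)(K\otimes_{F_1}F_{1,w})\Big).
\]
This group is generated by the classes $\Cores_{(K\otimes L)/K}(\psi\cup b)$, where
$L/F_1$ is finite separable, $\psi\in\Sha^0(L)$ and $b\in K^M_r(K\otimes_{F_1}L)$.
\end{lem}
\begin{proof}
Let $\sG$ be the derived \'etale direct image of $\nu(r)$ under
$\Spec(K)\to\Spec(F_1)$. The cohomology sheaves of $R\epsilon_*\sG$ are $M^r_K$ in
degree $0$ and $\widetilde M^r_K$ in degree $1$. The functors $i^*$ and
$R\epsilon_*$ commute, because a henselian local ring and its residue field have the
same \'etale cohomology. Proper base change for the torsion complex $R\eta_*\sG$
therefore gives $T(R\epsilon_*\sG)=0$. Hence
$T^{i+2}(M^r_K)\cong T^i(\widetilde M^r_K)$ for all $i$. This proves everything but
the last assertion.

An element $b\in M^r_K(L)$ defines a map $M^0_L\to M^r_K$, by multiplying with $b$
and taking the trace. Its image contains $b$. Since $T^2$ is right exact,
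$T^2(M^r_K)$ is generated by the images of the groups $T^2(M^0_L)\cong\Sha^0(L)$.
Each of these maps comes from a map of \'etale complexes. It therefore commutes with
the above isomorphism, and sends $\psi$ to $\Cores(\psi\cup b)$.
\end{proof}

We next use Artin's theorem: if $S$ is projective over a henselian local ring and
$\dim(S_0)\le1$, then a torsion class in $H^2_\et(S,\G_m)$ which vanishes on
$(S_0)_{\rm red}$ is zero. For Azumaya algebras over a Noetherian base, see
\cite[\S~1]{CTOP}. The general case follows by Noetherian approximation and Gabber's
theorem that torsion classes on such schemes are Azumaya.

\begin{lem}\label{lem:Brauer}
If $V$ has rank one, then $\psi\cup f=0$ for all $\psi\in\Sha^0(F_1)$ and
$f\in F_1^\times$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Curve}, $\Sha^0(F_1)=\varinjlim_SH^1_\nis(S_0,\Lambda)$. So $\psi$
extends to an \'etale torsor on some $S$ which is trivial at every point of $S_0$.
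There are finitely many places $w_1,\dots,w_s$ centered at the generic points of
$S_0$. They have rank one, so they are independent, and they split in the cyclic
extension defined by $\psi$. By weak approximation in this extension, we can
multiply $f$ by a norm and assume that $f\equiv1$ at each $w_i$. After a finite
birational modification of $S$, the function $f$ is then a unit with value $1$ at
the generic points of $S_0$.

Let $j'\colon S'\to S$ be the open set where $f$ is a unit. Its complement is
finite over $V$, hence a disjoint union of henselian local schemes, and $\psi$
vanishes on it. Thus $\psi$ lifts to $H^1_\et(S,j'_!\Lambda)$. We apply the
Bockstein map, followed by the map $j'_!\Z\to\G_m$ defined by $f$. The result is a
torsion class in $H^2_\et(S,\G_m)$ with generic fiber $\pm\psi\cup f$. It vanishes
on $(S_0)_{\rm red}$, where $f=1$. So it is zero by Artin's theorem.
\end{proof}

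\begin{lem}\label{lem:Norm}
Assume that $V$ has rank one. Let $(L_a)$ be a family of finite separable
extensions of $F_1$ such that each $F_{1,w}$ contains some $L_a$. Then the norms
from the $L_a$ generate $F_1^\times/p^n$.
\end{lem}
\begin{proof}
The norm maps give a complex
$\bigoplus_{a,b}M^1_{L_a\otimes L_b}\to\bigoplus_aM^1_{L_a}\to M^1_{F_1}\to0$. It is
exact on the stalks, because $\coprod_a\Spec(L_a)$ has a point over each $F_{1,w}$.
By Lemmas~\ref{lem:Curve} and \ref{lem:Brauer}, $T$ vanishes on each term. That is,
$\bH^1$ is zero and $\bH^0$ is the group of global sections. As $\bH^1$ is right
exact, it also vanishes on the kernel of the second map. This map is therefore
surjective on global sections.
\end{proof}

\subsection{The general case}
We need the following consequence of Bloch's localization theorem \cite{Bl} and of
the isomorphism $\CH^s(K,s)\cong K^M_s(K)$ of \cite{To}. Let $Z$ be an integral
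projective variety over a field, with function field $K$. Then $K^M_s(K)$ is
generated by the norms of symbols $\{f_1,\dots,f_s\}$ on integral projective
varieties $W$, generically finite and surjective over $Z$, which are in
\emph{good position}. This means that the $f_i\colon W\to\bP^1$ are morphisms and
that, for every $z\in W$ at which no $f_i$ takes the value $1$,
\begin{equation}\label{eqn:Good}
\#\{i\mid f_i(z)\in\{0,\infty\}\}\le{\rm codim}(z).
\end{equation}
Indeed, every class in $\CH^s(K,s)$ is represented by the restriction of a cycle on
$Z\times(\bP^1\setminus\{1\})^s$ which meets the faces properly. Equality holds in
\eqref{eqn:Good} for only finitely many $z$, namely the generic points of the
intersections with the faces.

\begin{thm}\label{thm:Hasse}
Let $K/F$ have transcendence degree $e$. Then $\Sha^r(K)=0$ for $r\ge e+\delta(V)$.
\end{thm}
\begin{proof}
We use induction on $e$, for all $V$ at once. If $e=0$, then $K$ is henselian and
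there is nothing to prove. Let $e\ge1$ and choose $F_1=F(u)\subset K$ with $u$
transcendental. Let $w$ be a place of $F_1$ with maximal ideal $\sqrt{t\sO_w}$.
Abhyankar's inequality gives $\delta(\sO^h_w)\le\delta(V)+1$. By induction, a class
in $\Sha^r(K)$ dies in each residue field of $K\otimes_{F_1}F_{1,w}$, and hence in
this ring. By Lemma~\ref{lem:Curve}, applied with finite extensions of $K$ renamed
as $K$, it is enough to prove
\begin{equation}\label{eqn:N}
\psi\cup K^M_r(K)=0\qquad\text{for }\psi\in\Sha^0(L),
\end{equation}
where $L\subset K$ is the function field of a regular projective curve $C$ over $F$.
We can assume here that $K/F$ is finitely generated.

\smallskip
\noindent\emph{Case 1: $\delta(V)=0$.}
We can take $r=e$, and Lemma~\ref{lem:Brauer} allows us to assume $e\ge2$. The
residue field of a closed point $c\in C$ is henselian, so $L_c$ is the henselization
of $L$ at a place. Hence $\psi$ extends to $C$ and vanishes at its closed points.
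Let $W$ be a projective model of $K$ over $F$ which maps to $C$. Then
$\psi(z)\in\Sha^0(F(z))$ for all $z\in W$.

We call a valuation $v$ of $K$ \emph{bad} for $b\in K^M_{e-1}(K)$ if it is trivial
on $F$ and $\psi\cup b$ is nonzero over $K_v$. Its center on $W$ is not a closed
point. Suppose that $b=\{g_1,\dots,g_{e-1}\}$ with morphisms $g_i\colon W\to\bP^1$,
and that the center $z$ is not the generic point. By induction,
$\psi(z)\cup K^M_{\dim z}(F(z))=0$. Applying rigidity to $\sO^h_{W,z}$, we see that
fewer than $\dim z$ of the $g_i$ are units at $z$, and that none has the value $1$.
Thus
\begin{equation}\label{eqn:Bad}
g_i(z)\ne1\text{ for all }i,\qquad
\#\{i\mid g_i(z)\in\{0,\infty\}\}\ge{\rm codim}(z).
\end{equation}
If the symbol is in good position, only finitely many $z$ satisfy \eqref{eqn:Bad}.
An arbitrary $b$ is a sum of norms of such symbols, and a valuation which is bad for
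$b$ extends to one which is bad for one of them. So \emph{the valuations which are
bad for any given $b$ have finitely many centers on $W$}.

To prove \eqref{eqn:N}, we can replace $K$ by a finite extension and consider a
symbol $\{f_1,\dots,f_e\}$ in good position on $W$. Put
$\xi=\psi\cup\{f_2,\dots,f_e\}$. Let $\Sigma\subset W$ be the finite set formed by
the generic point and the centers of the valuations which are bad for
$\{f_2,\dots,f_e\}$. Comparing \eqref{eqn:Good} with \eqref{eqn:Bad}, we see that
$f_1$ is a unit at each point of $\Sigma$.

Since $F$ is infinite and no point of $\Sigma$ is closed, there is a function $g$,
regular on an affine neighborhood of $\Sigma$, whose values on $\Sigma$ are
transcendental over $F$. For a suitable $a\ge1$, the same holds for $f_1g^a$. It is
therefore enough to show that $\xi\cup h=0$ if $h$ is regular with transcendental
values on $\Sigma$. In this case, every bad valuation is trivial on $F(h)$.

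We claim that $\xi$ dies in $K\otimes_{F(h)}F(h)_w$ for every place $w$ of $F(h)$.
We can assume that the maximal ideal of $\sO_w$ is $\sqrt{t\sO_w}$. If $w$ has rank
one, we apply the induction hypothesis over $\sO^h_w$. This is possible because $\xi$
has weight $e-1$ and is locally trivial, since $\psi$ is. Otherwise, $\sO_w[1/t]$ is
the local ring of a closed point $c\in\bP^1_F$, and $F(h)_c\subset F(h)_w$. No
valuation of $K$ which dominates this ring is bad. The induction hypothesis over the
discrete valuation ring $\sO^h_{\bP^1,c}$ then shows that $\xi$ dies in
$K\otimes_{F(h)}F(h)_c$. This proves the claim.

Lemma~\ref{lem:Norm} now applies to the finite separable extensions $L_a/F(h)$ such
that $\xi$ dies in $K\otimes_{F(h)}L_a$. Modulo $p^n$-th powers, $h$ is a product of
norms from these fields. The projection formula gives $\xi\cup h=0$.

\smallskip
\noindent\emph{Case 2: $\delta(V)>0$.}
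We use a second induction, on $\delta(V)$. The ring $V'=V[1/t]$ has finite rank, so
its maximal ideal $\fq$ is the radical of a principal ideal, and
$\delta(V')<\delta(V)$. Hence it is enough to show that $\psi\cup\{f_1,\dots,f_r\}$
dies in $K_v$ for each valuation $v$ which dominates $V'$.

Let $\overline w$ be a place of the residue field $\kappa(v)$ over $V/\fq$, and let
$w$ be the composite place of $K$. Then $K_w$ is the unramified extension of $K_v$
with residue field $\kappa(v)_{\overline w}$. So $\psi$ is unramified at $v$, and its
reduction lies in $\Sha^0(\kappa(v))$. Let $\rho$ be the rational rank of $v$, and
$e'$ the transcendence degree of $\kappa(v)$ over $V'/\fq$. Abhyankar's inequality
gives $e'\le e$ and $\rho+e'\le\delta(V)+e\le r$. By multilinearity and the relation
$\{f,f\}=\{-1,f\}$, our symbol is a sum of symbols with at least $r-\rho\ge e'$
entries in $\sO_v^\times$. We conclude by rigidity and the theorem for $\kappa(v)$
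over the rank one ring $V/\fq$, which is known by Case 1.
\end{proof}

\section{Proper base change for the Artin-Schreier obstruction}\label{sec:PBC}
The goal of this section is to deduce a base change theorem from
Theorem~\ref{thm:Hasse}. We fix $r$ and put $\bE(P)=R\Gamma_\cdh(P,\tn(r))$. We use
the following general properties of cdh cohomology (see \cite{EHIK}). It takes
abstract blow-up squares to Cartesian squares, and cofiltered limits with affine
transition maps to colimits. Isomorphisms of cdh sheaves can be checked on henselian
valuation rings $W$. For these, $\bE(W)$ is $\tn(r)$ of the residue field.

\begin{lem}\label{lem:Excision}
Let $\fp$ be a prime ideal of a valuation ring $V$, and let $P$ be a projective
$V$-scheme. Then the maps $\bE(P)\to\bE(P_{V/\fp})$ and
$\bE(P_{V_\fp})\to\bE(P_{\kappa(\fp)})$ have the same fiber.
\end{lem}
\begin{proof}
We can check this with $P$ replaced by the spectrum of a henselian valuation ring
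$W$ over $V$. If $\fp W=W$, then $W\otimes_VV_\fp=W$ and both targets vanish.
Otherwise, $W\otimes_VV_\fp$ is zero or a henselian valuation ring. In the latter
case, $\fp$ lies in its maximal ideal, because $\fp=s\fp$ for all $s\notin\fp$. So
both maps are isomorphisms.
\end{proof}

\begin{lem}\label{lem:Negligible}
Let $V$ and $F_1$ be as in \S~\ref{sec:Hasse}, with $V$ of rank one. Let $Z$ be a
projective $F_1$-scheme of dimension at most $r-1$. Then $T$ vanishes on the complex
$L\mapsto\bE(Z_L)$.
\end{lem}
\begin{proof}
Call a complex negligible if $T$ vanishes on it. This property is stable under cones
and filtered colimits. By Lemma~\ref{lem:Curve} and Theorem~\ref{thm:Hasse},
$\widetilde M^r_K$ is negligible if $K/F_1$ has transcendence degree at most $r-1$.

Let $Z'$ be a finite-dimensional Noetherian $F_1$-scheme whose residue fields satisfy
this bound. We show by induction on $\dim(Z')$ that
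$L\mapsto R\Gamma_\nis(Z'_L,\tn(r))$ is negligible. By the coniveau filtration, it
is enough to consider the cohomology with support in a point $z\in Z'$. By rigidity,
this is the fiber of
\[
\widetilde M^r_{k(z)}(L)\to
R\Gamma_\nis\big((\Spec(\sO^h_{Z',z})\setminus\{z\})_L,\tn(r)\big).
\]
The target is negligible by induction, and hence so is the fiber.

We now use induction on $\dim(Z)$, and we can assume that $Z$ is integral. For a
projective birational map $Z'\to Z$ with $Z'$ integral, the cone of
$\bE(Z_L)\to\bE(Z'_L)$ is negligible by induction. In the limit over $Z'$, the
henselian local rings of $Z'_L$ are valuation rings. Hence
$\varinjlim\bE(Z'_L)=\varinjlim R\Gamma_\nis(Z'_L,\tn(r))$, which is negligible.
\end{proof}

\begin{thm}\label{thm:PBC}
Let $V$ be a henselian valuation ring of rank one and characteristic $p$. Let $P$ be
a projective $V$-scheme with closed fiber $P_0$, whose generic fiber has dimension
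$e\le r$. Then $\bE(P)\to\bE(P_0)$ is an isomorphism.
\end{thm}
\begin{proof}
Choose a nonzero nonunit $t\in V$. For a $V$-scheme $P'$, let $\bD(P')$ be the fiber
of $\bE(P')\to\bE(P'_{V/t})$. We show that $\bD(P)=0$ by induction on $e$, for all
$V$ at once. Using abstract blow-up squares, we can assume that $P$ is integral and
flat, and we can replace it by any projective birational modification. If $e=0$, the
limit of these modifications is a henselian valuation ring, and rigidity applies.

If $e\ge1$, we can assume that there is a dominant morphism $P\to\bP^1_V$. Let
$F_1$ be the function field of $\bP^1_F$, and let $S$ run through its models over
$\bP^1_V$. All products below are taken over $\bP^1_V$. Each $S$ has generic fiber
$j_S\colon\bP^1_F\to S$, so that $\bD(P)=\bD(P\times S)$. This is the cohomology of
the complex of Nisnevich sheaves $S'\mapsto\bD(P\times S')$ on $S$. Let $\sM$ be its
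restriction to $\bP^1_F$.

In the limit over $S$, the stalks along $S_0$ are the complexes $\bD(P\times W)$,
where $W$ is a finite unramified extension of $\sO^h_w$ for a place $w$ of $F_1$. We
claim that they vanish. By Lemma~\ref{lem:Excision}, we can localize $W$ at
$\sqrt{tW}$. Note that all fibers of $P_F\to\bP^1_F$ have dimension at most $e-1$. If
$W$ has rank one, the induction hypothesis applies. Otherwise, $W[1/t]=W_\fq$ is a
discrete valuation ring lying over a closed point of $\bP^1_F$, and $W/\fq$ has rank
one. The induction hypothesis applies to both rings, and Lemma~\ref{lem:Excision}
gives the claim.

It follows that $\bD(P)=\varinjlim_SR\Gamma_\nis(S,j_{S!}\sM)$. The cohomology sheaves
of the cone of $\sM\to\eta_*\eta^*\sM$ on $\bP^1_F$ are direct sums of sheaves
supported at closed points. They contribute nothing, because the closure in $S$ of
such a point is henselian local. Hence $\bD(P)=T(\eta^*\sM)$. This vanishes by
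Lemma~\ref{lem:Negligible}, applied to the generic fiber of $P\to\bP^1_V$.
\end{proof}

From now on, $(\sX,E)$ is as in \S~\ref{sec:Main}.

\begin{cor}\label{cor:PBC}
For all $i$ and $m$, we have
\[
H^i_\nis(\sX,\tn(d))\cong H^i_\nis(E,\tn(d))\quad\text{and}\quad
H^i_\nis(\sX,\nu_{(m)})\cong H^i_\et(\sX,\nu_{(m)}).
\]
The last two groups vanish for $i>d$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:PBC} gives $\bE(\sX)\cong\bE(Y)\cong\bE(E)$ for $r=d$. By rigidity,
the Nisnevich cohomology of $\tn(d)$ has Mayer-Vietoris sequences for closed covers.
So Theorem~\ref{thm:Known}(4) holds for $E$ as well as for $\sX$. This gives the first
isomorphism, and \eqref{eqn:Tri-rel} gives the second. By proper base change and
\eqref{eqn:Tri-rel}, we have $H^i_\et(\sX,\nu_{(m)})=H^i_\nis(Y,\nu_{(m)}|_Y)$, and
$\dim(Y)=d$.
\end{proof}

\section{The topology of the class group}\label{sec:Top}
In this section, we prove the first part of Theorem~\ref{thm:Main-0}. We put
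\[
L_m=H^d_\nis(\sX,\nu_{(m)}),\qquad G_m=H^d_\nis(X,\nu_{(m)}),\qquad
Q_m=H^{d+1}_{Y,\nis}(\sX,\nu_{(m)}).
\]
By Corollary~\ref{cor:PBC}, the localization sequence reads
$L_m\to G_m\to Q_m\to0$. The maps $G_{m+1}\to G_m$ are surjective, since
$\dim(D)<d$. So $C_n(U)=\varprojlim G_m$ maps onto each $Q_m$. By definition, the
kernels of these maps are the basic neighborhoods of zero. In particular,
\begin{equation}\label{eqn:Char}
C_n(U)^\star={\varinjlim}_m\ Q_m^\vee .
\end{equation}

We let $W_n\sO_\sX$ act on both terms of $\sW_\sX(r)$ and of $[\sA_m\to\sB_m]$
through the Frobenius. As $\sX$ is $F$-finite, the terms are then coherent. The
differential $\phi$ is the difference of a linear and a Frobenius-linear map. The
cohomology groups of the terms are finite $W_n(R)$-modules. Hence they are compact,
and $\phi$ is continuous on them.

\begin{lem}\label{lem:Finite}
Let $\sG$ be $\nu(r)$ or $\nu_{(m)}$. Then $H^i_\et(\sX,\sG)\to H^i_\et(X,\sG)$ has
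finite kernel.
\end{lem}
\begin{proof}
Let $\phi\colon A\to B$ be the map induced by the differential in some cohomological
degree. Let $A_k\to B_k$ be the corresponding map for $X$, which is obtained by
inverting $[t]$. We must show that the induced maps on $\Ker(\phi)$ and on
$\coker(\phi)$ have finite kernels. The $[t]$-power torsion of $A$ and $B$ is finite.
Their images $\overline A\subset A_k$ and $\overline B\subset B_k$ are compact open
subgroups. So we only have to show that $\phi(\overline A)$ has finite index in
$\phi(A_k)\cap\overline B$.

Choose a surjection $W_n(k)^a\to A_k$ and a presentation
$W_n(k)^c\to W_n(k)^b\to B_k$, and lift $\phi$. The inverse image of $\phi(A_k)$ in
$W_n(k)^b$ is the image of the $k$-points under a homomorphism of algebraic groups
$W_n^{a+c}\to W_n^b$. Over a local field, such an image is locally closed
\cite[Thm.~1.2]{GGM}. Being a subgroup, it is closed. Thus $\phi(A_k)$ is closed in
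$B_k$. By the open mapping theorem, $\phi(\overline A)$ is open in the compact group
$\phi(A_k)\cap\overline B$.
\end{proof}

\begin{prop}\label{prop:Complete}
The map $C_n(U)\to\varprojlim_mQ_m$ is an isomorphism.
\end{prop}
\begin{proof}
Since $E$ contains $Y$, \eqref{eqn:Cofinal} shows that for any $l$ and $m$, we have
$\sA_{m'}\subset[t]^l\sA_m$ and $\sB_{m'}\subset[t]^l\sB_m$ for $m'\gg0$. The towers
$\{H^i(\sX,\sA_m)\}$ and $\{H^i(\sX,\sB_m)\}$ of compact groups therefore have limit
zero. Inverse limits are exact on compact groups. So $\varprojlim$ and
$\varprojlim^1$ vanish on the kernels and cokernels of $\phi$. By
Corollary~\ref{cor:PBC}, they vanish on $\{L_m\}$.

The kernel of $L_m\to G_m$ is finite, by Corollary~\ref{cor:PBC} and
Lemma~\ref{lem:Finite}. Hence $\varprojlim$ and $\varprojlim^1$ also vanish on the
images of the $L_m$ in the $G_m$. This proves the proposition.
\end{proof}

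\section{Duality for the class group}\label{sec:Duality}
In this section, we compute the groups $Q_m^\vee$ in the limit and complete the
proof of Theorem~\ref{thm:Main-0}.

\subsection{Duality for cohomology with support}
By \eqref{eqn:Tri} and Theorem~\ref{thm:Known}(5), there is a trace map
\[
\Tr\colon H^{d+2}_{Y,\et}(\sX,\nu(d+1))\cong\KH_0(Y)\to\Lambda .
\]
It restricts to the canonical isomorphism $H^1(k(y),\Lambda)\cong\Lambda$ for each
closed point $y$.

The terms of $\sW_\sX(r)$ are successive extensions of vector bundles
\cite[I.3.9]{Il}, and $j$ is affine. So the complex
$\sP(r)=j_*\sW_U(r)/\sW_\sX(r)$ is the cone of $\nu(r)\to Rj_*\nu(r)$ on $\sX_\et$.
Multiplication by logarithmic forms is a map of complexes
$\sP(1)\otimes\nu(d)\to\sP(d+1)$. By \eqref{eqn:Cofinal}, each local section of
$\sP(1)$ is annihilated by some $\nu_{(m)}$. We get a map
$\sP(1)\to\varinjlim_m{\mathcal H}om(\sQ_m,\sP(d+1))$. Together with
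$\sP(d+1)\to\nu(d+1)[1]$ and $\Tr$, it gives maps
\begin{equation}\label{eqn:Dual}
H^i_{E,\et}(\sX,\nu(1))\to{\varinjlim}_m\ H^{d+2-i}_{Y,\et}(\sX,\sQ_m)^\vee .
\end{equation}

\begin{prop}\label{prop:Dual}
The map \eqref{eqn:Dual} is an isomorphism for every $i$.
\end{prop}
\begin{proof}
Let $\underline p$ and $\rm res$ be the maps which raise and lower the length of Witt
vectors. They act on the above complexes and satisfy
$\underline p(x\cdot{\rm res}(y))=\underline p(x)\cdot y$. Hence \eqref{eqn:Dual} is
compatible with the long exact sequences of
$0\to\nu_{n-1}(1)\to\nu_n(1)\to\nu_1(1)\to0$ and \eqref{eqn:Pro}. By the five lemma,
we can assume $n=1$.

The conormal sequence of an embedding $\sX\subset\bP^N_R$ shows that
$\omega=\Omega^{d+1}_\sX$ is a dualizing sheaf for $\sX/R$. By Grothendieck and
Matlis duality, there is a functional $\tau_0\colon H^{d+1}_Y(\sX,\omega)\to\F_p$
which gives isomorphisms
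\begin{equation}\label{eqn:Serre}
H^i(\sX,{\mathcal V})\cong H^{d+1-i}_Y(\sX,{\mathcal H}om({\mathcal V},\omega))^\vee
\end{equation}
for all vector bundles $\mathcal V$. Let $F$ and $C$ denote the Frobenius and the
Cartier operator. The resolution $[F_*\omega\xrightarrow{C-1}\omega]$ of $\nu(d+1)$
and the map $\Tr$ give a second functional $\tau$. By \eqref{eqn:Serre},
$\tau=a\tau_0$ for some $a$ in the local ring $H^0(\sX,\sO_\sX)$. For a closed point
$y$, the socle of $H^{d+1}_y(\sX,\omega)$ maps onto
$H^{d+2}_y(\sX,\nu(d+1))=H^1(k(y),\F_p)$. So $\tau$ is nonzero on this socle, and $a$
is a unit. Thus \eqref{eqn:Serre} also holds for $\tau$.

Write $Z^d$ and $B^1$ for the sheaves of closed $d$-forms and exact $1$-forms. For
$m\ge0$, consider the complexes
\begin{align*}
\sK_m&=\big[\Omega^1_\sX(mE)\xrightarrow{1-C^{-1}}F_*(\Omega^1_\sX/B^1)\otimes\sO(mE)\big],\\
\sL_m&=\big[F_*Z^d\otimes\sO(-mE)\xrightarrow{C-1}\Omega^d_\sX(-mE)\big].
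\end{align*}
We have $\varinjlim_m\sK_m/\sK_0=\sP(1)$. The differential of $\sL_m$ is a linear
surjection minus a Frobenius-linear map, so it is surjective in the \'etale topology.
Its kernel is $\nu'_m=\nu(d)\cap\Omega^d_\sX(-pmE)$. By \eqref{eqn:Cofinal}, the
$\nu'_m$ and the $\nu_{(m)}$ define the same pro-sheaf.

Milne's pairing \cite[\S~1]{Mi} restricts to
$\sK_m\otimes\sL_m\to[F_*\omega\xrightarrow{C-1}\omega]$. It is given by $x\wedge y$
in bidegrees $(0,0)$ and $(0,1)$, and by $C(x\wedge y)$ in bidegree $(1,0)$. It
extends multiplication by $\nu'_m$. The last two components are perfect pairings of
vector bundles with values in $\omega$. By \eqref{eqn:Serre} and the five lemma,
\[
H^i_\et(\sX,\sK_m)\cong H^{d+2-i}_{Y,\et}(\sX,\nu'_m)^\vee .
\]
Comparing with $m=0$, we get
$H^{i-1}_\et(\sX,\sK_m/\sK_0)\cong H^{d+2-i}_{Y,\et}(\sX,\nu(d)/\nu'_m)^\vee$. The
proposition follows by passing to the limit.
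\end{proof}

Let $Z\subset\sX$ be an integral curve in $Y$ or the closure of a closed point of
$U$, and let $g\colon\widetilde Z\to\sX$ be its normalization. The Gersten resolution
gives a class $[Z]\in H^d_{Z,\nis}(\sX,\nu(d))$. As $Z\cap E\subset Y$, it has an
image in $H^d_Y(\sX,\sQ_m)$, in both topologies.

\begin{lem}\label{lem:Value}
Up to sign, the pairing of $\beta\in H^2_{E,\et}(\sX,\nu(1))$ with $[Z]$ is the
element $g^*\beta$ of $H^2_{g^{-1}(E),\et}(\widetilde Z,\nu(1))\cong\Lambda$.
\end{lem}
\begin{proof}
By construction, the pairing is $\Tr(\beta\cup[Z])$. Push-forward of Gersten complexes
gives maps $g_*\Lambda[-d]\to\nu(d)$ and $g_*\nu(1)[-d]\to\nu(d+1)$, which commute
with multiplication by $\nu(1)_\sX$. Hence $\beta\cup[Z]=\pm g_*g^*\beta$. The group
$H^2_{g^{-1}(E),\et}(\widetilde Z,\nu(1))$ is generated by classes supported at closed
points, and $g_*$ preserves their traces.
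\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-0}}
It remains to pass from the \'etale to the Nisnevich topology.

\begin{lem}\label{lem:Kato}
For $a=1,2$, we have $H^{d-a}_{Y,\nis}(E,\tn(d))\cong H_a(\Delta,\Lambda)$.
\end{lem}
\begin{proof}
For $z\in E$, we have $[k(z):k(z)^p]=p^{\dim z}$. By rigidity, the stalks of
$\tn(d)_E$ therefore vanish outside the generic points. So $\tn(d)_E$ is the direct sum
of the sheaves $\tn(d)_H$, where $H$ runs through all components of $E$. By
Theorem~\ref{thm:Known}(5), the group in question is $\bigoplus_H\KH_a(H\cap Y)$. The
components $H\subset Y$ contribute zero, by Theorem~\ref{thm:Known}(6). For the other
components, we use the Mayer-Vietoris spectral sequence for the Kato homology of
$H\cap Y$. By the same theorem, its rows $1$ and $2$ vanish, and its row $0$ is the
chain complex of the dual complex.
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{thm:Main-0}.}
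Part (1) follows from Proposition~\ref{prop:Complete}. For (2), we apply cohomology
with support in $Y$ to the second triangle in \eqref{eqn:Tri-rel}. Since $\dim(E)=d$,
Lemma~\ref{lem:Kato} gives an exact sequence
\begin{equation}\label{eqn:Four}
H_2(\Delta,\Lambda)\to H^d_{Y,\nis}(\sX,\sQ_m)\to H^d_{Y,\et}(\sX,\sQ_m)\to
H_1(\Delta,\Lambda)\to0 .
\end{equation}
Dualizing and using Proposition~\ref{prop:Dual}, we get an exact sequence
\begin{equation}\label{eqn:Four-dual}
0\to H^1(\Delta,\Lambda)\to H^2_{E,\et}(\sX,\nu(1))\xrightarrow{\theta}
{\varinjlim}_m\ H^d_{Y,\nis}(\sX,\sQ_m)^\vee\to H^2(\Delta,\Lambda).
\end{equation}

The Gersten resolution shows that $H^d_{Y,\nis}(\sX,\nu(d))=\CH_1(Y)/p^n$ and
$H^{d+1}_{Y,\nis}(\sX,\nu(d))=0$. So there is an exact sequence
\begin{equation}\label{eqn:Qm}
\CH_1(Y)/p^n\to H^d_{Y,\nis}(\sX,\sQ_m)\to Q_m\to0 .
\end{equation}
By \eqref{eqn:Char}, $C_n(U)^\star$ is the subgroup of the target of $\theta$ which
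annihilates the curves in $Y$.

Since $\sX$ is regular, ${\rm Pic}(\sX)\to{\rm Pic}(U)$ is surjective and
$\Br(\sX)\to\Br(U)$ is injective. Thus $H^2_{E,\et}(\sX,\G_m)=0$, and
$H^2_{E,\et}(\sX,\nu(1))=H^3_{E,\et}(\sX,\G_m)[p^n]$. Similarly,
$H^2_\et(\Gamma,\nu(1))=H^3_\et(\Gamma,\G_m)[p^n]$, because $\Br(\Gamma)=0$. By
Lemma~\ref{lem:Value}, $\theta^{-1}(C_n(U)^\star)=B(U)[p^n]$. The exact sequence of
the theorem now follows from \eqref{eqn:Four-dual}.

Finally, let $x\in U$ be a closed point with closure $Z$. The class $[Z]$ restricts
to the class of $x$ on $X$. Hence its image in $Q_m$ under \eqref{eqn:Qm} is, up to a
universal sign, the boundary of $[x]\in G_m$. After fixing the sign of the pairing,
Lemma~\ref{lem:Value} shows that it sends $(\beta,[x])$ to $\beta(x)$.
\hfill$\square$

\section{Applications to the Brauer-Manin pairing}\label{sec:BM}
In this section, we compare $B(U)$ with the Brauer group and prove the remaining
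results of \S~\ref{sec:Intro}.

\subsection{Proof of Theorem~\ref{thm:Main-1}}
The localization sequence for $\G_m$ gives an exact sequence of torsion groups
\[
0\to\Br(\sX)\to\Br(U)\to B(U)\to H^3(\sX,\G_m)_0\to H^3_\et(U,\G_m).
\]
If $U$ is affine, then $H^2_\et(U,\nu(1))=0$, so that $H^3_\et(U,\G_m)\{p\}=0$. This
proves the first assertion.

For the example, let $A=C\times C$, where $C$ is the quotient of an elliptic curve
over $\F_q$ by a rational point of order $p$. The resulting $\Z/p$-torsor on $C$ has
nonzero image in $H^1(C,\sO_C)$. So its exterior square
$\gamma\in H^2_\et(A,\Z/p)$ has nonzero image in $H^2(A,\sO_A)$. Let $A'\subset A$ be
a smooth ample curve. We take $\sX=A\otimes_{\F_q}R$ and
$E=A\cup(A'\otimes_{\F_q}R)$. Then $U$ is affine and $\Delta$ is a point.

The projection $\Omega^1_\sX\to\sO_\sX\otimes_R\Omega^1_R$ induces a map
\[
\lambda\colon H^2_\et(\sX,\nu_1(1))\to H^2(A,\sO_A)\otimes_{\F_q}\Omega^1_R .
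\]
For $a\in1+tR$, the class $\gamma\cup\dlog(a)$ vanishes on $Y=A$, and $\lambda$ sends
it to $\gamma\otimes\dlog(a)$. These images form an uncountable set. The kernel of
$H^2_\et(\sX,\nu_1(1))\to H^3_\et(\sX,\G_m)$ is the image of $\Br(\sX)$. So it is enough
to show that $\lambda$ kills this image.

This is clear for the classes pulled back from $A$. Let $\alpha\in\Br(\sX)$ vanish on
$A$. Its restrictions to the schemes $A\otimes R/t^l$ define a torsion point, with
values in $tR$, of the formal Brauer group of $A$. This formal group is a form of
$\widehat\G_m$, because $A$ is ordinary, so it has no nonzero such points. Hence
$\alpha$ vanishes on every $A\otimes R/t^l$, and $\lambda$ kills its image.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:Main-2}}
Here $\Delta$ is empty. By Corollary~\ref{cor:PBC} and Lemma~\ref{lem:Kato},
$H^i_\nis(\sX,\tn(d))=0$ for $i=d-1$ and $i=d-2$. The Gersten resolution gives
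$H^d_\nis(\sX,\nu(d))=\CH_1(\sX)/p^n$. So (1) follows from \eqref{eqn:Tri}.

The group $H^d_\et(Y,\sQ_m)$ is finite, because the terms of $\sW_{mY}(d)$ have
finite cohomology. By \eqref{eqn:Four} and \eqref{eqn:Qm}, $Q_m$ is finite. Hence (2)
follows from Proposition~\ref{prop:Complete} and Theorem~\ref{thm:Main-0}.

By (2), the kernel in (3) is dual to the cokernel of $\Br(X)[p^n]\to B(X)[p^n]$.
Consider the exact sequence
\[
H^1_\et(X,\nu(1))\to H^2_{Y,\et}(\sX,\nu(1))\to H^2_\et(\sX,\nu(1))\to
H^2_\et(X,\nu(1)).
\]
The image of the first map is the image of $\Br(X)[p^n]$. So our cokernel is the
group of classes in $H^2_\et(\sX,\nu(1))$ which vanish on $X$ and on every $\Gamma$.
It is finite by Lemma~\ref{lem:Finite}.
\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:Main-3}}
We can assume that $X$ is connected. We apply resolution of singularities in
dimension three \cite{CP}, in the projective form of \cite[Prop.~2.14]{BMP}, to a
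projective model of $X$. It gives a scheme $\sX$ as in Theorem~\ref{thm:Main-2} whose
generic fiber maps birationally to $X$. This map of regular surfaces is a composite of
blow-ups of closed points, so it changes neither $\CH_0$ nor $\Br$. The corollary now
follows from Theorem~\ref{thm:Main-2}.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BMP} B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron,
J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for
threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).
\bibitem{BKS} F. Binda, A. Krishna, S. Saito, \emph{Bloch's formula for 0-cycles with
modulus and higher dimensional class field theory}, J. Algebraic Geom. 32 (2023).
\bibitem{Bl} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic
Geom. 3 (1994).
\bibitem{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math.
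IH\'ES 63 (1986).
\bibitem{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological
cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{CTOP} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, R. Parimala, \emph{Quadratic
forms over fraction fields of two-dimensional Henselian rings and Brauer groups of
related schemes}, in Algebra, arithmetic and geometry (Mumbai, 2000), TIFR, 2002.
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, S. Saito, \emph{Z\'ero-cycles sur les
vari\'et\'es $p$-adiques et groupe de Brauer}, Int. Math. Res. Not. (1996).
\bibitem{CP} V. Cossart, O. Piltant, \emph{Resolution of singularities of
arithmetical threefolds}, J. Algebra 529 (2019).
\bibitem{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, \emph{Cdh descent, cdarc
descent, and Milnor excision}, Math. Ann. 379 (2021).
\bibitem{EM} E. Elmanto, M. Morrow, \emph{Motivic cohomology of equicharacteristic
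schemes}, arXiv:2309.08463.
\bibitem{GGM} O. Gabber, P. Gille, L. Moret-Bailly, \emph{Fibr\'es principaux sur les
corps valu\'es hens\'eliens}, Algebr. Geom. 1 (2014).
\bibitem{GK} R. Gupta, A. Krishna, \emph{Ramified class field theory and duality over
finite fields}, arXiv:2104.03029.
\bibitem{HHK} D. Harbater, J. Hartmann, D. Krashen, \emph{Local-global principles for
Galois cohomology}, Comment. Math. Helv. 89 (2014).
\bibitem{Il} L. Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline},
Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).
\bibitem{JSZ} U. Jannsen, S. Saito, Y. Zhao, \emph{Duality for relative logarithmic
de Rham-Witt sheaves and wildly ramified class field theory over finite fields},
Compos. Math. 154 (2018).
\bibitem{KS} K. Kato, S. Saito, \emph{Global class field theory of arithmetic
schemes}, Contemp. Math. 55 (1986).
\bibitem{KEW} M. Kerz, H. Esnault, O. Wittenberg, \emph{A restriction isomorphism for
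cycles of relative dimension zero}, Camb. J. Math. 4 (2016).
\bibitem{KM} A. Krishna, S. Majumder, \emph{Zero-cycles and Brauer group over local
fields of finite characteristic}, arXiv:2612.14945.
\bibitem{KM2} A. Krishna, S. Majumder, \emph{Duality for Hodge-Witt sheaves with
modulus}, arXiv:2611.40036.
\bibitem{KR} A. Krishna, J. Rathore, \emph{Unramified cohomology and Brauer-Manin
pairing}, arXiv:2609.09127.
\bibitem{KRS} A. Krishna, J. Rathore, S. Sadhukhan, \emph{Duality for cohomology of
split tori on curves over local fields}, arXiv:2302.06069.
\bibitem{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields},
Invent. Math. 7 (1969).
\bibitem{Lu} M. L\"uders, \emph{Deformation theory of the Chow group of zero cycles},
Q. J. Math. 71 (2020).
\bibitem{LM} M. L\"uders, M. Morrow, \emph{Milnor $K$-theory of $p$-adic rings},
J. Reine Angew. Math. 796 (2023).
\bibitem{Me} V. Mehmeti, \emph{Patching over Berkovich curves and quadratic forms},
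Compos. Math. 155 (2019).
\bibitem{Mi} J. Milne, \emph{Duality in the flat cohomology of a surface}, Ann. Sci.
\'Ec. Norm. Sup\'er. 9 (1976).
\bibitem{Mo} M. Morrow, \emph{$K$-theory and logarithmic Hodge-Witt sheaves of formal
schemes in characteristic $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
\bibitem{PS} R. Parimala, V. Suresh, \emph{Zero-cycles on quadric fibrations:
finiteness theorems and the cycle map}, Invent. Math. 122 (1995).
\bibitem{Sa} S. Saito, \emph{Arithmetic on two dimensional local rings}, Invent.
Math. 85 (1986).
\bibitem{SS1} S. Saito, K. Sato, \emph{A finiteness theorem for zero-cycles over
$p$-adic fields}, Ann. of Math. 172 (2010).
\bibitem{SS2} S. Saito, K. Sato, \emph{Zero-cycles on varieties over $p$-adic fields
and Brauer groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{Sh} A. Shiho, \emph{On logarithmic Hodge-Witt cohomology of regular
schemes}, J. Math. Sci. Univ. Tokyo 14 (2007).
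\bibitem{Su} N. Suwa, \emph{A note on Gersten's conjecture for logarithmic Hodge-Witt
sheaves}, $K$-Theory 9 (1995).
\bibitem{To} B. Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic
$K$-theory}, $K$-Theory 6 (1992).
\bibitem{Zh} Y. Zhao, \emph{Duality for relative logarithmic de Rham-Witt sheaves on
semistable schemes over $\F_q[[t]]$}, arXiv:1611.08722.
\end{thebibliography}

\end{document}
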